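\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\be{\mathbf{e}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\gotho}{\mathfrak{o}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spect}{sp}
\DeclareMathOperator{\Swan}{Swan}

\begin{document}

\title{The Hasse--Arf theorem for $p$-adic differential modules:
A proof by linear approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
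\maketitle

\begin{abstract}
We give a short proof of Kedlaya's theorem that a solvable differential
module on a $p$-adic annulus, over a field carrying derivations of its own,
has a break decomposition and an integral differential Swan conductor.
The method is to approximate the connection in operator norm by linear maps,
and to read the radii of convergence from their eigenvalues. No prior result
on $p$-adic differential equations is assumed; in particular, the
decomposition theorem of Christol and Mebkhout is reproved along the way.
\end{abstract}

\section*{Introduction}

This paper contains a new proof of the Hasse--Arf theorem for the
differential Swan conductor \cite[Theorem~2.8.2]{swan1}, and of the break
decomposition \cite[Theorem~2.7.2]{swan1} on which the definition of the
conductor rests. The objects are vector bundles on an annulus
$\epsilon < |t| < 1$ over a $p$-adic field $L$, with commuting actions of
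$\del/\del t$ and of finitely many derivations of $L$. If such a module is
solvable at $1$, then near the boundary it is a direct sum of modules
$\calE_b$ whose normalized radii of convergence at $|t| = \rho$ all equal
$\rho^b$, and each $b \rank(\calE_b)$ is an integer
(Theorem~\ref{T:main}).

Kedlaya's proof computes radii from the Newton polygon of the twisted
polynomial attached to a cyclic vector. That polygon only sees small radii,
so one must first pass to Frobenius antecedents \cite{christol-dwork}. The
decomposition is then deduced from the one-variable theorem of Christol and
Mebkhout \cite{cm}, using descent from a spherically complete field, ramified
covers of the annulus, and a change of variables called rotation. The later
treatments by Kedlaya and Xiao \cite{kx} and, in one variable, by Kedlaya
\cite[Chapters~10--12]{book} and by Poineau and Pulita \cite{pp} are more
systematic. They still rest on the theory of small radii, combined with a
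formula for the radii of a Frobenius pushforward.

We start instead from the remark that for $q$ a large power of $p$, the
derivation $\del/\del t$ nearly kills every series in $t^q$. Its action on a
module of rank $d$ is therefore within $|q|/\rho$ of a map $A_q$ which is
\emph{linear} over such series, that is, of a $dq \times dq$ matrix. As
$q \to \infty$, the eigenvalues of $A_q$ detect all of the radii, small or
large, each with multiplicity $q$ (Proposition~\ref{P:eigenvalues}).
Integrality is then a cancellation: one divides by $q$ to remove the
multiplicity, and the characteristic polynomial of $A_q$ only involves $t^q$.
The decomposition comes from an explicit formula for a spectral projector,
whose denominators are controlled by ordinary determinants. One rotation
accounts for the derivations of $L$. We need no cyclic vectors, no twisted
polynomials, no information about radii under Frobenius, and no covers of
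the annulus.

What is new here, as far as we know, is Proposition~\ref{P:eigenvalues} and
its use in proving Theorem~\ref{T:variation}. Up to a scalar factor, $A_q$ is
the connection matrix of an iterated Frobenius pushforward
\cite[Chapter~10]{book}, made explicit by Pulita \cite{pulita}; the difference
is that we treat it as a linear map. The relation between radii and the
spectrum of the connection, including its stability under small perturbations
of the connection, has been studied by Azzouz \cite{azzouz}.
Section~\ref{sec:fields} adapts ideas of Robba and Dwork
\cite{robba, dwork-robba}. Rotation is due to Kedlaya, and its use for
integrality to Xiao \cite[Remarks~2.7.7 and~2.8.5]{swan1}; compare also
\cite[\S 2]{kx}. The passage from convexity and discreteness of slopes to
linearity near the boundary follows \cite{cm, swan1}.

\section{Differential fields} \label{sec:fields}

We first split a differential module over a complete field according to the
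size of the derivation. The splitting is known (see
\cite{dwork-robba}, \cite[Theorem~10.6.2]{book}, and for general fields
\cite{ohkubo}). We prove it in the form we need, which includes a formula for
the projector.

\subsection{Operators}

\begin{convention}
All norms are ultrametric, and all complete fields are valued extensions of
$\QQ_p$. Recall that the norms on a finite dimensional vector space over a
complete field are all equivalent. An \emph{operator} is a bounded
$\QQ_p$-linear map of Banach spaces. We write $\|T\|$ for the operator norm,
and take limits of operators with respect to it.
\end{convention}

\begin{defn}
The \emph{spectral norm} of an operator $T: X \to X$ is
$|T|_{X,\spect} = \lim_m \|T^m\|^{1/m}$. For $c>0$, we say that $T$ is
\emph{below $c$} if $|T|_{X,\spect} < c$, and that $T$ is \emph{above $c$}
if it has a bounded inverse which is below $c^{-1}$.
\end{defn}

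\begin{lemma} \label{L:operators}
\begin{enumerate}
\item[(a)] Let $S,T$ be commuting operators, with $T$ below $c$. If $S$ is
below (resp.\ above) $c$, then so is $S+T$.
\item[(b)] A block triangular operator on $X \oplus Y$ is below (resp.\ above)
$c$ if both of its diagonal blocks are.
\end{enumerate}
\end{lemma}
\begin{proof}
In the ``below'' cases, expand the $m$-th power. The other case of (b) follows
by passing to the inverse. If $S$ is above $c$ in (a), then $U = -S^{-1}T$ is
below $1$, so $(S+T)^{-1} = S^{-1} \sum_{m \geq 0} U^m$. The two factors
commute, and all powers of the second have norm at most $\sup_m \|U^m\|$.
\end{proof}

\subsection{Decomposition at a gap}

\begin{hypothesis}
In this subsection, $F$ is a complete field with a bounded derivation $\del$,
and $V$ is a differential module of dimension $d$ over $F$, that is, a
$d$-dimensional vector space with an action of $\del$ obeying the Leibniz
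rule. This action is an operator on $V$.
\end{hypothesis}

\begin{defn} \label{D:gap}
For each Jordan--H\"older factor $W$ of $V$, list the number
$\max\{|\del|_{W,\spect}, |\del|_{F,\spect}\}$ with multiplicity $\dim W$.
Call the resulting numbers $s_1 \geq \cdots \geq s_d$ the \emph{spectral
sizes} of $V$, and put $s_{d+1} = |\del|_{F,\spect}$. By
Lemma~\ref{L:operators}(b),
$s_1 = \max\{|\del|_{V,\spect}, |\del|_{F,\spect}\}$.

A \emph{gap} for $V$ is a number $c \in |p|^{\QQ}$ which exceeds $s_{d+1}$
and differs from every $s_j$. Once $c$ is given, $N$ runs over the positive
integers such that $c^N = |z_N|$ for some $z_N \in p^{\ZZ}$, and we put
\[
Q_N(X) = 1 - X^N/z_N.
\]
\end{defn}

\begin{lemma} \label{L:irreducible}
If $V$ is irreducible and $|\del|_{F,\spect} < c < |\del|_{V,\spect}$, then
$\del$ is above $c$ on $V$.
\end{lemma}
\begin{proof}
Give $V$ the supremum norm for some basis. Define the \emph{cost} of a finite
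expression $w = \sum_{m \geq 0} \del^m(w_m)$ to be $\max_m c^m |w_m|$, and
let $\nu(w)$ be the infimum of the costs of all expressions for $w$. Then
$\nu$ is ultrametric and $\nu(\del w) \leq c\,\nu(w)$. Put
$C = \sup_m c^{-m} \|\del^m\|_F < \infty$. For $a \in F$, the identity
\[
a\, \del^m(w_m) = \sum_{j=0}^m (-1)^j \binom{m}{j}
\del^{m-j}\bigl(\del^j(a)\, w_m\bigr)
\]
turns an expression for $w$ into one for $aw$, of no greater degree in
$\del$, while multiplying the cost by at most $C|a|$. Hence the zero set of
$\nu$ is a differential submodule of $V$.

If this submodule were zero, then $\sup_{a \neq 0} \nu(aw)/|a|$ would be a
norm on the $F$-vector space $V$, lying between $\nu$ and $C\nu$. For that
norm $\|\del^m\| \leq Cc^m$, contrary to $c < |\del|_{V,\spect}$. So
$\nu = 0$. Choose an expression of cost at most $1/(2C)$ for each basis
vector, and let $e$ bound their degrees. Then every $w \in V$ can be written
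as
\begin{equation} \label{eq:cheap}
w = \sum_{m=0}^e \del^m(w_m), \qquad c^m |w_m| \leq \tfrac12 |w|.
\end{equation}
In particular $w = w_0 + \del(w')$ with $|w_0| \leq |w|/2$ and
$|w'| \leq C'|w|$, for a constant $C'$. Iterating on $w_0$, we find a preimage
of $w$ under $\del$ of norm at most $C'|w|$. Also $\del$ is injective:
otherwise $V \cong F$ by irreducibility, whereas
$|\del|_{V,\spect} > |\del|_{F,\spect}$. Thus $\del$ has a bounded inverse.

Put $x_l = c^l \|\del^{-l}\|$. For $l \geq e$, applying $\del^{-l}$ to
\eqref{eq:cheap} gives
$x_l \leq \frac12 \max\{x_l, x_{l-1}, \dots, x_{l-e}\}$. So the $x_l$ are
bounded, and $|\del^{-1}|_{V,\spect} \leq c^{-1}$. The same argument with a
slightly larger $c$ makes the inequality strict. (The seminorm $\nu$ plays the
role of Robba's closure of a left ideal of differential operators
\cite{robba}.)
\end{proof}

\begin{prop} \label{P:gap}
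Let $c$ be a gap for $V$. There is a unique decomposition
$V = V_+ \oplus V_-$ of differential modules such that $\del$ is above $c$ on
$V_+$ and below $c$ on $V_-$. The spectral sizes of $V_+$ are those $s_j$
which exceed $c$. The projector onto $V_-$ is
\begin{equation} \label{eq:projector}
\Pi = \lim_{N \to \infty} Q_N(\del)^{-1},
\end{equation}
so it commutes with every operator on $V$ which commutes with $\del$.
\end{prop}
\begin{proof}
Say that a module has type $+$ (resp.\ $-$) if $\del$ is above (resp.\ below)
$c$ on it. By Lemma~\ref{L:irreducible}, a Jordan--H\"older factor of $V$ has
type $+$ or $-$ according as its spectral size is greater or less than $c$.
We construct, by induction on $d$, a decomposition in which $V_{\pm}$ and its
Jordan--H\"older factors have type $\pm$. Take an irreducible submodule $W$,
decompose $V/W$, and let $V'$ be the preimage of the summand with the type of
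$W$. By Lemma~\ref{L:operators}(b), $V'$ has that type too, while
$V'' = V/V'$ has the opposite type. It is enough to split $V \to V''$.

On the Banach space of operators $h: V'' \to V'$, the map
$\delta(h) = \del h - h \del$ is a sum of two commuting operators, one above
$c$ and one below $c$. So $\delta$ is above $c$. Choose an $F$-linear section
$\sigma: V'' \to V$. Then $\del\sigma - \sigma\del$ maps into $V'$, so it
equals $\delta(h)$ for some $h$, and $\tau = \sigma - h$ is a bounded section
commuting with $\del$. For $a \in F$, the operator $h_a = a\tau - \tau a$ maps
$V''$ into $V'$, and $\delta(h_a) = h_{\del(a)}$. Hence
\[
\|h_a\| \leq \|\delta^{-m}\| \cdot |\del^m(a)| \cdot \|\tau\| \to 0
\qquad (m \to \infty).
\]
Thus $\tau$ is $F$-linear, and provides the splitting.

For any decomposition as in the statement, $\del^N/z_N$ tends to $0$ on $V_-$
and its inverse tends to $0$ on $V_+$. Hence $Q_N(\del)$ is invertible for
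large $N$ and \eqref{eq:projector} holds; this also proves uniqueness.
\end{proof}

\begin{defn}
If $s_k > s_{k+1}$, the \emph{$k$-th projector} of $V$ is the projector $\Pi$
for a gap between $s_{k+1}$ and $s_k$. It does not depend on the gap chosen,
because $V_+$ and $V_-$ are determined by their Jordan--H\"older factors.
\end{defn}

\section{One derivation on an annulus}

In this section, $L$ is any complete field and $\del = d/dt$. We study how the
spectral sizes and the projectors of a differential module vary with the
radius.

\subsection{Setup}

\begin{notation} \label{N:annulus}
The variables $\rho$ and $r$ are always related by $\rho = e^{-r}$, and
likewise $\rho_0 = e^{-r_0}$. Let $F_\rho$ be the completion of $L(t)$ for the
Gauss norm $|\sum a_m t^m|_\rho = \max_m |a_m| \rho^m$. A \emph{segment} is an
interval $J = [\alpha,\beta]$ with $\alpha < \beta$ in $|p|^{\QQ}$. Let $R_J$
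be the ring of Laurent series over $L$ which converge for $|t| \in J$. It is
complete for the norm $\max\{|\cdot|_\alpha, |\cdot|_\beta\}$. For
$\rho \in J$, this norm dominates $|\cdot|_\rho$, and $R_J$ embeds into
$F_\rho$.

Put $\omega = |p|^{1/(p-1)} = \lim_m |m!|^{1/m}$. The bounds
$|\del^m(a)/m!|_\rho \leq \rho^{-m} |a|_\rho$ are clear on $L[t]$, and pass to
$F_\rho$ because $a \mapsto \sum_m \del^m(a) X^m/m!$ is multiplicative.
Equality holds for $a = t^m$, so $|\del|_{F_\rho,\spect} = \omega/\rho$.
\end{notation}

\begin{defn}
A real function on an open interval is \emph{integral convex} if it is convex
and piecewise affine with integer slopes.
\end{defn}

\begin{lemma} \label{L:convex}
\begin{enumerate}
\item[(a)] Let $a \in R_J$ be a nonzero series in $t^q$, for some $q \geq 1$.
Then $q^{-1} \log |a|_\rho$ is an integral convex function of $r$ on the
interior of $J$. If it is affine on a neighborhood of a segment $J'$, then
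$a$ has an inverse in $R_{J'}$, which is a series in $t^q$.
\item[(b)] Let a sequence of integral convex functions $\varphi_m$ converge
pointwise to a real function $\varphi$. Then $\varphi$ is integral convex. If
$\varphi$ is affine, then on any compact subinterval, $\varphi_m$ is affine
for all large $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function in (a) is a locally finite maximum of affine functions with
distinct integer slopes, one for each term of $a$. If it is affine near $J'$,
then one term strictly dominates the others on $J'$, and a geometric series
inverts $a$.

In (b), $\varphi$ is convex. At a point where it is differentiable, the
one-sided slopes of $\varphi_m$ converge to $\varphi'$, as one sees by trapping
them between difference quotients. Being integers, they eventually equal
$\varphi'$. So the monotone function $\varphi'$ takes integer values. For the
last claim, apply this at the two ends of the subinterval.
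\end{proof}

\subsection{Linear approximation}

\begin{hypothesis}
For the rest of this section, $M$ is a free $R_J$-module with basis
$\be_1, \dots, \be_d$, carrying an action of $\del$ which obeys the Leibniz
rule. For $\rho \in J$, write $s_j(\rho)$ for the spectral sizes of
$M_\rho = M \otimes_{R_J} F_\rho$. The letter $q$ runs over the powers of $p$.
\end{hypothesis}

\begin{defn}
Let $R_J^{(q)} \subseteq R_J$ be the ring of series in $t^q$, and let
$F_\rho^{(q)} \subseteq F_\rho$ be the closure of $L(t^q)$. The elements
$1, t, \dots, t^{q-1}$ form a basis of $R_J$ over $R_J^{(q)}$, and an
orthogonal basis of $F_\rho$ over $F_\rho^{(q)}$. Let $A_q$ be the
$R_J^{(q)}$-\emph{linear} endomorphism of $M$ which agrees with $\del$ on the
$dq$ basis vectors $t^j \be_l$, where $0 \leq j < q$ and $1 \leq l \leq d$.
It extends to an $F_\rho^{(q)}$-linear endomorphism of $M_\rho$, and
\[
(\del - A_q) \sum_{j,l} a_{jl}\, t^j \be_l
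= \sum_{j,l} \del(a_{jl})\, t^j \be_l \qquad (a_{jl} \in F_\rho^{(q)}).
\]
Since $\del(t^{qm}) = qm\,t^{qm-1}$, we have
$|\del(a)|_\rho \leq |q| \rho^{-1} |a|_\rho$ for $a \in F_\rho^{(q)}$. So for
the supremum norm on $M_\rho$ defined by the $\be_l$,
\begin{equation} \label{eq:approx}
\|\del - A_q\| \leq |q|/\rho.
\end{equation}
Thus $A_q \to \del$ as operators on $M_\rho$, for this or any other norm.
\end{defn}

\begin{prop} \label{P:eigenvalues}
Fix $\rho \in J$. Let $\lambda_1, \dots, \lambda_{dq}$ be the eigenvalues of
$A_q$ in an algebraic closure of $F_\rho^{(q)}$, in order of decreasing
absolute value.
\begin{enumerate}
\item[(a)] Let $c$ be a gap for $M_\rho$, and let $k$ be the number of
spectral sizes exceeding $c$. For large $q$, we have $|\lambda_l| > c$ when
$l \leq kq$, and $|\lambda_l| < c$ when $l > kq$.
\item[(b)] For $j = 1, \dots, d$, the numbers
$\max\{|\lambda_l|, \omega/\rho\}$ with $(j-1)q < l \leq jq$ tend to
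$s_j(\rho)$ as $q \to \infty$, uniformly in $l$.
\end{enumerate}
\end{prop}
\begin{proof}
Decompose $M_\rho = V_+ \oplus V_-$ at $c$, and use the supremum norm for an
$F_\rho$-basis adapted to this decomposition. By \eqref{eq:projector}, we may
fix $N$ with $\|Q_N(\del)^{-1} - \Pi\| < 1$. By \eqref{eq:approx}, for large
$q$ the map $Q_N(A_q)$ is invertible and $\|Q_N(A_q)^{-1} - \Pi\| < 1$.

Now $Q_N(A_q)^{-1}$ and $\Pi$ are $F_\rho^{(q)}$-linear maps of norm at most
$1$, at distance less than $1$. Their characteristic polynomials therefore
have integral coefficients and the same reduction. (In an orthogonal basis
$(w_l)$, the entries of a linear map $P$ satisfy
$|P_{lm}| \leq \|P\|\,|w_m|/|w_l|$, and the ratios cancel in each term of a
principal minor.) This reduction is $X^{kq}(X-1)^{(d-k)q}$. Hence $kq$ of the
eigenvalues $\lambda$ satisfy $|Q_N(\lambda)| > 1$, that is, $|\lambda| > c$.
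The others satisfy $|Q_N(\lambda) - 1| < 1$, that is, $|\lambda| < c$. This
proves (a).

For (b), apply (a) to gaps slightly greater than $s_j(\rho)$ and, if
$s_j(\rho) > \omega/\rho$, to gaps slightly less than $s_j(\rho)$.
\end{proof}

\begin{example}
Take $d=1$ and $\del(\be_1) = a t^{-1} \be_1$ with $a \in L$. Then $A_q$ has
characteristic polynomial $X^q - a(a+1) \cdots (a+q-1)\,t^{-q}$, so
\[
s_1(\rho) = \rho^{-1} \lim_{q \to \infty}
\max\bigl\{\omega, |a(a+1)\cdots(a+q-1)|^{1/q}\bigr\}.
\]
For $a \in \ZZ_p$ the product is divisible by $q!$, and we get $\omega/\rho$.
\end{example}

\subsection{Variation and splitting}

The following statement is known; compare
\cite[Theorems~11.3.2 and~12.4.2]{book}. Each of its three parts will come
from an elementary property of the matrices $A_q$.

\begin{theorem} \label{T:variation}
For $1 \leq k \leq d$ and $\rho$ in the interior of $J$, put
$H_k(r) = \sum_{j \leq k} \log s_j(\rho)$.
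\begin{enumerate}
\item[(a)] Each $H_k$ is convex. In particular, each $s_j$ is continuous.
\item[(b)] If $s_k(\rho_0) > s_{k+1}(\rho_0)$, then $H_k$ is integral convex
near $r_0$.
\item[(c)] If in addition $H_k$ is affine near $r_0$, then for some segment
$J' \subseteq J$ with $\rho_0$ in its interior, there is an endomorphism of
$M \otimes R_{J'}$ which induces the $k$-th projector of $M_\rho$ for every
$\rho \in J'$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The spectral radius formula for the matrix $\wedge^l A_q$ reads
\[
\log |\lambda_1 \cdots \lambda_l|
= \lim_{m \to \infty} m^{-1} \log |(\wedge^l A_q)^m|_\rho,
\]
where the norm of a matrix is the maximum over its entries. By
Lemma~\ref{L:convex}(a), this is convex in $r$ (allowing the value $-\infty$).
Hence so is
\[
\frac1q \sum_{l \leq kq} \log \max\{|\lambda_l|, \omega/\rho\}
= \frac1q \max_{0 \leq l \leq kq}
\bigl\{ \log |\lambda_1 \cdots \lambda_l| + (kq-l) \log (\omega/\rho) \bigr\}.
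\]
These functions tend pointwise to $H_k$ by
Proposition~\ref{P:eigenvalues}(b).

(b) By continuity, there are $c \in |p|^{\QQ}$ and an open interval $U$
containing $\rho_0$ such that $s_k(\rho) > c > s_{k+1}(\rho)$ on $U$. Let
$a_q \in R_J^{(q)}$ be the trace of $\wedge^{kq} A_q$. For each $\rho \in U$,
Proposition~\ref{P:eigenvalues} shows that
$|a_q|_\rho = |\lambda_1 \cdots \lambda_{kq}|$ for large $q$, and then that
\[
q^{-1} \log |a_q|_\rho \to H_k(r).
\]
Since $a_q$ is a series in $t^q$, Lemma~\ref{L:convex} gives the claim.

(c) Shrink $U$ so that $H_k$ is affine on it. Let $J' = [\alpha,\beta]$ be a
segment in $U$ with $\rho_0$ in its interior, and put $M' = M \otimes R_{J'}$.
Fix $N$. For each $\rho \in U$, Proposition~\ref{P:eigenvalues} shows that
$|\det Q_N(A_q)|_\rho = \prod_{l \leq kq} (|\lambda_l|/c)^N$ for large $q$,
and then that
\[
q^{-1} \log |\det Q_N(A_q)|_\rho \to N\,(H_k(r) - k \log c).
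\]
The limit is affine. By Lemma~\ref{L:convex}, for large $q$ the determinant
is a unit in $R_{J'}^{(q)}$, so $Q_N(A_q)$ is bijective on $M'$.

Given $\rho \in J'$, embed $M'$ diagonally as a closed subspace of
$B = M_\alpha \oplus M_\beta \oplus M_\rho$. By \eqref{eq:projector} and
\eqref{eq:approx}, the direct sum of the three $k$-th projectors is the
operator
\[
\lim_{N \to \infty} \lim_{q \to \infty} Q_N(A_q)^{-1}
\]
on $B$. It therefore preserves $M'$. The resulting $R_{J'}$-linear
endomorphism of $M'$ is determined by its effect on $M_\alpha$, so it does not
depend on $\rho$.
\end{proof}

\section{Conductors for $\nabla$-modules}

We now let the base field carry derivations, recall the definitions of
\cite{swan1}, and prove the main theorem.

\subsection{Setup}

\begin{hypothesis} \label{H:L}
In this section, $L$ is a complete field with commuting derivations
$\del_1, \dots, \del_n$ such that $\|\del_i^m/m!\|_L = 1$ for all $i$ and $m$.
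We extend them to $R_J$ and $F_\rho$ by $\del_i(t) = 0$, and put
$\del_0 = \del/\del t$. As in Notation~\ref{N:annulus}, for $i \geq 1$ we
still have $\|\del_i^m/m!\| = 1$ on $F_\rho$, so
$|\del_i|_{F_\rho,\spect} = \omega$.
\end{hypothesis}

\begin{remark}
This covers both cases of \cite[Hypothesis~2.1.3]{swan1}, where
$\del_i = \del/\del u_i$ for units $u_1, \dots, u_n$ of $\gotho_L$, relative to
a complete subfield $K$. The lower bound on $\|\del_i^m/m!\|$ is seen on
$u_i^m$, and the upper bound is checked as follows.

In the first case, $L$ is a finite unramified extension of the completion of
$K(u_1, \dots, u_n)$ for the $(1,\dots,1)$-Gauss norm. The Taylor map is
integral on that completion, and hence on $L$ by Hensel's lemma. In the second
case, $K$ and $L$ have the same discrete value group, and the $u_i$ lift a
$p$-basis of the residue extension. For fixed $m$, the $a$ with
$\del_i^j(a)/j! \in \gotho_L$ for $0 \leq j \leq m$ form a closed
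$\gotho_K$-subalgebra of $\gotho_L$. It contains $u_1, \dots, u_n$ and, by the
binomial theorem, all $p^h$-th powers in $\gotho_L$ for large $h$. It thus
surjects onto the residue field, and so equals $\gotho_L$.
\end{remark}

\begin{defn}
A \emph{$\nabla$-module} on the annulus $A_L(\epsilon,1)$, given by
$\epsilon < |t| < 1$, is a vector bundle $\calE$ with commuting actions of
$\del_0, \dots, \del_n$ obeying the Leibniz rule. For a segment
$J \subset (\epsilon,1)$, its sections over $|t| \in J$ form a finite
projective $R_J$-module, which is free because $R_J$ is a principal ideal
domain \cite{lazard}. Tensoring with $F_\rho$ gives a module $\calE_\rho$ for
each $\rho \in (\epsilon,1)$.
\end{defn}

\begin{defn}
The \emph{scale} of a nonzero subquotient $W$ of $\calE_\rho$ is
\[
\max_{0 \leq i \leq n}
\max\left\{1, \frac{|\del_i|_{W,\spect}}{|\del_i|_{F_\rho,\spect}} \right\}.
\]
The \emph{radius multiset} $S(\calE,\rho)$ lists the reciprocal of the scale
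of $W$ with multiplicity $\dim W$, for each Jordan--H\"older factor $W$ of
$\calE_\rho$ with respect to all of the derivations. The module $\calE$ is
\emph{solvable at $1$} if the scale of $\calE_\rho$ tends to $1$ as
$\rho \to 1^-$. It has \emph{uniform break $b$} if every element of
$S(\calE,\rho)$ equals $\rho^b$ for all $\rho$ close to $1$. If
$S(\calE,\rho) = \{\rho^{b_1}, \dots, \rho^{b_d}\}$ for all $\rho$ close to
$1$, the \emph{differential Swan conductor} is
$\Swan(\calE) = b_1 + \cdots + b_d$.
\end{defn}

\begin{notation}
Fix a $\nabla$-module $\calE$ of rank $d \geq 1$ on $A_L(\epsilon,1)$. Let
$s_{i,j}(\rho)$ be the spectral sizes of $\calE_\rho$ for the single
derivation $\del_i$, and put
\[
f_{i,j}(r) = \log \frac{s_{i,j}(\rho)}{|\del_i|_{F_\rho,\spect}},
\qquad f(r) = \max_{0 \leq i \leq n} f_{i,1}(r).
\]
Thus $f_{i,1} \geq \cdots \geq f_{i,d} \geq f_{i,d+1} = 0$, and $f(r)$ is the
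logarithm of the scale of $\calE_\rho$.
\end{notation}

\begin{lemma} \label{L:top convex}
The functions $f_{i,1}$ and $f$ are convex.
\end{lemma}
\begin{proof}
Let $G_m$ be the matrix by which $\del_i^m$ acts on a basis of $\calE$ over a
segment. By the Leibniz rule,
$s_{i,1}(\rho) = \max\{|\del_i|_{F_\rho,\spect}, \limsup_m |G_m|_\rho^{1/m}\}$.
Each $\log |G_m|_\rho$ is convex in $r$, and convexity survives maxima and
upper limits. (This argument is standard; compare \cite[Lemma~2.5.3]{swan1}.)
\end{proof}

\subsection{Rotation}

Wherever a derivation of $L$ outweighs $\del_0$, a change of variables brings
it within reach of Theorem~\ref{T:variation}.

\begin{prop} \label{P:rotation}
Suppose that $f_{i,k}(r_0) > f_{i,k+1}(r_0)$. If $i \neq 0$, suppose also that
$f_{i,k}(r_0) > f_{0,1}(r_0)$. Put $H = f_{i,1} + \cdots + f_{i,k}$.
\begin{enumerate}
\item[(a)] Near $r_0$, we have $f_{i,k} > f_{i,k+1}$, and $H$ is integral
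convex.
\item[(b)] If $H$ is affine near $r_0$, then over some segment with $\rho_0$
in its interior, a single endomorphism of $\calE$ induces the $k$-th projector
for $\del_i$ on every $\calE_\rho$.
\end{enumerate}
\end{prop}
\begin{proof}
For $i=0$ this is Theorem~\ref{T:variation}, since
$H(r) = H_k(r) - kr - k \log \omega$. Let $i \geq 1$. The second hypothesis
lets us choose a rational power $v$ of $p$ with
\[
s_{0,1}(\rho_0)/s_{i,k}(\rho_0) < |v| < 1/\rho_0.
\]
Take a segment $J \subset (\epsilon,1)$ with $\rho_0$ in its interior, on
which $|v|\rho < 1$. Let $M$ be the module of sections of $\calE$ over $J$.
Put $\tilde{L} = L(v)$, and let a tilde denote $\otimes_L \tilde{L}$. Then
$\tilde{R}_J$ and $\tilde{F}_\rho$ are the rings of Notation~\ref{N:annulus}
for $\tilde{L}$. The derivations extend and kill $v$, which is algebraic over
$\QQ$. So they act coordinatewise in the basis of powers of $v$, and no
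spectral norm changes.

Put
\[
D = \del_0 + v\del_i, \qquad
g = \sum_{m \geq 0} (vt)^m \frac{\del_i^m}{m!}.
\]
The series $g$ converges as an operator on $\tilde{R}_J$, and on
$\tilde{F}_\rho$ for $\rho \in J$. It is a ring automorphism, whose inverse is
obtained by changing $v$ to $-v$. Applying the boundedness of $g^{\pm 1}$ to
powers of an element shows that $g$ preserves each $|\cdot|_\rho$. Termwise
differentiation gives $\del_0 g = gD$. Thus $g$ identifies $(\tilde{R}_J, D)$
with $(\tilde{R}_J, \del_0)$, compatibly with all of the Gauss norms.
Consequently Theorem~\ref{T:variation} applies to $\tilde{M}$ with the action
of $D$. Let $\tilde{s}_j(\rho)$ be its spectral sizes.

Let $c > s_{0,1}(\rho)$ be a gap for $D$ on $\tilde{M}_\rho$ such that $c/|v|$
is a gap for $\del_i$ on $M_\rho$. Since
$s_{0,1}(\rho) \geq \omega/\rho > |v|\omega$, this excludes only finitely many
elements of $|p|^{\QQ}$ beyond $s_{0,1}(\rho)$. Decompose
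$M_\rho = V_+ \oplus V_-$ for $\del_i$ at $c/|v|$. By
Proposition~\ref{P:gap}, $\del_0$ preserves both summands, and it is below $c$
on each. By Lemma~\ref{L:operators}(a), $D$ is above $c$ on $\tilde{V}_+$ and
below $c$ on $\tilde{V}_-$. Hence $\tilde{V}_+ \oplus \tilde{V}_-$ is the
decomposition for $D$ at $c$. Comparing dimensions as $c$ varies, we obtain
\begin{equation} \label{eq:rotation}
\max\{\tilde{s}_j(\rho), s_{0,1}(\rho)\}
= \max\{|v|\, s_{i,j}(\rho), s_{0,1}(\rho)\} \qquad (1 \leq j \leq d+1).
\end{equation}

By \eqref{eq:rotation} and the choice of $v$, the inequality
$\tilde{s}_k > \max\{\tilde{s}_{k+1}, s_{0,1}\}$ holds at $\rho_0$. It holds
nearby by Theorem~\ref{T:variation}(a). So near $\rho_0$, we have
$\tilde{s}_j = |v| s_{i,j}$ for $j \leq k$, we have $s_{i,k} > s_{i,k+1}$, and
the $k$-th projectors for $D$ and $\del_i$ agree. Now
Theorem~\ref{T:variation}(b) gives (a), and Theorem~\ref{T:variation}(c) gives
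(b) over some $\tilde{R}_{J'}$. In a basis of $M$, the endomorphism so obtained
has entries in $\tilde{R}_{J'} \cap F_{\rho_0} = R_{J'}$, which completes the
proof.
\end{proof}

\subsection{The break decomposition and the Hasse--Arf theorem}

\begin{theorem}[Kedlaya] \label{T:main}
Let $\calE$ be a $\nabla$-module on $A_L(\epsilon,1)$ which is solvable at
$1$. For $\eta$ close enough to $1$, the restriction of $\calE$ to
$A_L(\eta,1)$ is uniquely a direct sum
$\bigoplus_{b \in \QQ_{\geq 0}} \calE_b$ of $\nabla$-modules, with $\calE_b$
of uniform break $b$. Each $b \rank(\calE_b)$ is an integer. In particular,
$\Swan(\calE)$ is defined, and is a nonnegative integer.
\end{theorem}
\begin{proof}
We first show that $f$ is linear near $0$. Let $r_0$ be a point where $f$ is
differentiable. If $f(r_0) = 0$, then $f'(r_0) = 0$ because $f \geq 0$.
Otherwise, let $i$ be the least index with $f_{i,1}(r_0) = f(r_0)$, and let
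$k$ be the number of $j$ with $f_{i,j}(r_0) = f(r_0)$.
Proposition~\ref{P:rotation} applies, so $H = f_{i,1} + \cdots + f_{i,k}$ is
integral convex near $r_0$. Since $H \leq kf$ with equality at $r_0$, the
one-sided slopes of $H$ satisfy
\[
H'_+(r_0) \leq k f'(r_0) \leq H'_-(r_0) \leq H'_+(r_0).
\]
Hence $kf'(r_0) \in \ZZ$, and in all cases $f'(r_0) \in \frac{1}{d!}\ZZ$. Now
$f$ is convex by Lemma~\ref{L:top convex}, nonnegative, and tends to $0$ as
$r \to 0^+$. So $f'$ is nonnegative and nondecreasing, and as it takes values
in a discrete set, it is constant near $0$. Thus $f(r) = br$ on some interval
$(0,r_1)$, with $b \in \QQ_{\geq 0}$. If $b = 0$, then $\calE$ has uniform
break $0$. Assume from now on that $b > 0$.

We next split off the part with break $b$. Recall that if a convex function on
an open interval is bounded above by an affine function, and meets it at one
point, then the two coincide. So on $(0,r_1)$, each $f_{i,1}$ is either
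identically $br$ or everywhere smaller. Let $i$ be the least index with
$f_{i,1}(r) = br$, and let $k(r)$ be the number of $j$ with $f_{i,j}(r) = br$.
At any $r_0 \in (0,r_1)$, Proposition~\ref{P:rotation} applies with
$k = k(r_0)$. The function $H$ is convex near $r_0$, and $H(r) \leq kbr$ with
equality at $r_0$. Therefore $H(r) = kbr$ near $r_0$. This has three
consequences.
\begin{itemize}
\item Near $r_0$ we have $f_{i,1} = \cdots = f_{i,k} = br > f_{i,k+1}$. So
$k(r)$ is locally constant, hence equal to a fixed $k \geq 1$ on $(0,r_1)$.
\item The slope $kb$ of $H$ is an integer.
\item Proposition~\ref{P:rotation}(b) applies at every $r_0$. The resulting
endomorphisms agree on overlaps, as they induce the same maps on the
$\calE_\rho$. They glue to an endomorphism $\Pi$ of $\calE$ over
$A_L(e^{-r_1},1)$.
\end{itemize}
By Proposition~\ref{P:gap}, $\Pi$ is idempotent and commutes with
$\del_0, \dots, \del_n$; both properties can be checked on the $\calE_\rho$.
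Its kernel $\calE'$ is thus a direct summand of $\calE$ as a $\nabla$-module,
of rank $k$. Every spectral size of $\calE'_\rho$ for $\del_i$ equals
$\rho^{-b} |\del_i|_{F_\rho,\spect}$, so every nonzero subquotient of
$\calE'_\rho$ has scale at least $\rho^{-b}$. That scale is also at most the
scale of $\calE_\rho$, which is $\rho^{-b}$. Hence $\calE'$ has uniform break
$b$, and $b \rank(\calE') = kb$ is an integer.

The image of $\Pi$ has smaller rank, and is solvable at $1$ if it is nonzero.
Induction on the rank now gives the decomposition and the integrality
assertion. For uniqueness, note that modules with different uniform breaks
have no Jordan--H\"older factor in common over $F_\rho$ for $\rho$ close to
$1$, so every morphism between them is zero.
\end{proof}

\subsection{Comments on Galois representations}

Let $E$ be a complete discretely valued field of characteristic $p$. When the
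residue field of $E$ has a finite $p$-basis, the differential Swan conductor
of a $p$-adic representation of $\operatorname{Gal}(E^{\mathrm{sep}}/E)$ with
finite local monodromy is by definition that of an associated solvable
$\nabla$-module. In general, it is a supremum of such conductors, which is
shown to be finite in \cite[\S 3.5]{swan1}. In both cases, its integrality
follows at once from Theorem~\ref{T:main}. We have not revisited the
construction of the associated $\nabla$-module, nor the separate result of
\cite{swan1} on the graded pieces of the ramification filtration.

\end{document}
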